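\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}

\title{A short derivation of the small deflection model for d-cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the one-dimensional model, a \emph{d-cone} is a closed unit speed curve of
length $2\pi$ on the unit sphere that stays at height at least $h$. Olbermann
identified the $\Gamma$-limit of its rescaled bending energy as $h\to0$. We give
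a short proof of this theorem. The curve is recovered from its height function by
one integration, and it closes up if a single integral vanishes. To obtain a
recovery sequence, it is then enough to multiply the distance from the obstacle
by a constant, which the intermediate value theorem provides. The same dilation
leads quickly to Olbermann's necessary conditions for local minimizers of the
limit.
\end{abstract}

\maketitle

\section{Introduction}
A thin sheet that rests on a circular rim and is pressed down at the center
buckles into a developable cone, or d-cone. Cerda and Mahadevan
\cite{CM98,CM05} described this shape by the curve in which the cone meets the
unit sphere. For small indentation $h$, a formal expansion led them to an
obstacle problem for one scalar function. The bending energy of the curve was
related to the energy of a two-dimensional sheet by Brandman, Kohn and Nguyen
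\cite{BKN} and by M\"uller and Olbermann \cite{MO}.

\medskip
In \cite[Theorem 1]{O}, Olbermann justified the expansion in $h$ by
$\Gamma$-convergence. Figalli and Mooney \cite{FM} later derived the model for
curves as a $\Gamma$-limit for vanishing thickness, and showed that its
minimizers have exactly one fold when $h$ is small. For the $\Gamma$-limit in $h$
they refer to \cite{O}, and we know of no other proof of it.

\medskip
Most of the work in \cite{O} goes into the recovery sequence. An ansatz is
lifted, projected to the sphere and reparametrized, which leaves a curve that is
not closed. Its ends are joined by perturbing the curvature in the ODE for the
moving frame. This gives three equations whose Jacobian degenerates as $h\to0$,
and solving them takes two derivatives of the endpoint map and a quantitative
implicit function theorem. The construction needs $W^{2,\infty}$ data, so a
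density lemma respecting the constraints is required as well.

\medskip
The proof given here needs none of these steps. We prescribe the height as a
function of arc length and solve the unit speed condition for the azimuth. The
pointwise constraints then hold exactly, and closing the curve is one scalar
equation. Given a limit profile $w\geq1$, we solve this equation in the family
\begin{equation}\label{eq:family}
w^s=w+s(w-1)\,,\qquad -1\leq s\leq1\,,
\end{equation}
all of whose members respect the obstacle. The azimuth makes more than one turn
for $s=-1$ and less than one turn for $s=1$, so some $s$ in between closes the
curve. This works directly in $W^{2,2}$, and gives strong convergence with an
error $O(h^2)$ in the rescaled energy. We also make one correction to the
statement: compactness can only hold after the rotations and reflections that
preserve the obstacle have been factored out, see Remark \ref{rem:norm}.

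\medskip
Several ingredients have been used before. The formulas for spherical curves in
Lemma \ref{lem:height} are classical; see \cite{CCC}, and see
\cite[Section 3.2]{FM}, where they serve to estimate minimizers. In the proof of
\cite[Lemma 3.1]{FM}, the height is bounded by using that the curve lies in a
hemisphere, and a competitor with energy $O(h^2)$ is obtained by tuning the size
of a bump until the length is right. For planar curves confined to a disk,
Wojtowytsch \cite[Section 3]{W} meets a length constraint by applying the
intermediate value theorem to a scaling parameter. Our contribution is to observe
that the arc length description and the family \eqref{eq:family} together produce
a recovery sequence for every admissible limit.

\medskip
Section \ref{sec:gamma} contains the model, the theorem, and the proofs of
compactness and of the lower bound. The upper bound is proved in Section
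\ref{sec:recovery}. In Section \ref{sec:min}, which is not needed for the
$\Gamma$-limit, we use \eqref{eq:family} once more to obtain the second result of
\cite{O}, on local minimizers of the limit functional.

\medskip
\noindent{\bf Notation.} Functions on $S^1=\R/2\pi\Z$ are regarded as periodic
functions on $\R$, and integrals without limits extend over one period. Recall
that $W^{2,2}(S^1)$ embeds compactly in $C^1(S^1)$. The parameter $h>0$ runs
through a sequence tending to $0$, and assertions involving $h$ are meant for all
sufficiently small $h$. Constants in $O(\cdot)$ are independent of $h$ and $t$.
We write
\[
e_r(t)=(\cos t,\sin t,0)\,,\qquad e_\varphi(t)=(-\sin t,\cos t,0)\,,\qquad
e_z=(0,0,1)\,.
\]

\section{The small deflection regime as a $\Gamma$-limit}
\label{sec:gamma}
For $\gamma\in W^{2,2}(S^1;\R^3)$, the energy at indentation $h$ is
\[
\E_h(\gamma)=
\begin{cases}
\int|\gamma''+\gamma|^2\dt&\text{if }|\gamma|=|\gamma'|=1\text{ and }
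\gamma\cdot e_z\geq h\,,\\
+\infty&\text{otherwise.}
\end{cases}
\]
Let $X=W^{1,\infty}(S^1;\R^2)\times W^{2,2}(S^1)$ and
\[
\A=\left\{(u,v,w)\in X:\ w\geq1,\ u=-w^2/2,\ u+v'=-w'^2/2\right\}.
\]
The limit functional on $X$ is
\[
\E_0(u,v,w)=
\begin{cases}
\int(w''+w)^2\dt&\text{if }(u,v,w)\in\A\,,\\
+\infty&\text{otherwise.}
\end{cases}
\]
Given a sequence $\gamma_h$ in $W^{2,2}(S^1;\R^3)$, we define its displacements by
\[
\gamma_h=(1+u_h)e_r+v_he_\varphi+w_he_z\,,
\]
and we write $\gamma_h\leadsto(u,v,w)$ if
\[
h^{-1}w_h\wto w\ \text{ in }W^{2,2}(S^1)\,,\qquad
h^{-2}(u_h,v_h)\wsto(u,v)\ \text{ in }W^{1,\infty}(S^1;\R^2)\,.
\]
The sequence is called \emph{normalized} if
\begin{equation}\label{eq:norm}
\gamma_h(0)\cdot e_r(0)\geq0\,,\qquad
\gamma_h(0)\cdot e_\varphi(0)=O(h^2)\,,\qquad
\gamma_h'(0)\cdot e_\varphi(0)\geq0\,.
\end{equation}

\begin{theorem}[Olbermann]\label{thm:gamma}
\emph{Compactness:} Every normalized sequence $\gamma_h$ with
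$\limsup_{h\to0}h^{-2}\E_h(\gamma_h)<\infty$ has a subsequence along which
$\gamma_h\leadsto(u,v,w)$ for some $(u,v,w)\in\A$.

\noindent\emph{Lower bound:} Whenever $\gamma_h\leadsto(u,v,w)$,
\[
\liminf_{h\to0}h^{-2}\E_h(\gamma_h)\geq\E_0(u,v,w)\,.
\]
\emph{Upper bound:} For each $(u,v,w)\in X$ there are
$\gamma_h\in W^{2,2}(S^1;\R^3)$ with $\gamma_h\leadsto(u,v,w)$ and
\[
\lim_{h\to0}h^{-2}\E_h(\gamma_h)=\E_0(u,v,w)\,.
\]
\end{theorem}

\begin{rem}\label{rem:norm}
The statement in \cite{O} omits \eqref{eq:norm}. This condition is only a choice
of coordinates, but it cannot be dropped.

(a) Any sequence can be normalized. Rotate $\gamma_h$ about $e_z$ until
$\gamma_h(0)\in\{x_1\geq0,\,x_2=0\}$, and then reflect in $\{x_2=0\}$ if
necessary. Neither $\E_h(\gamma_h)$ nor $w_h$ changes. In particular, the
compactness of $h^{-1}w_h$ holds without \eqref{eq:norm}.

(b) Every sequence with $\gamma_h\leadsto(u,v,w)$ is normalized. Indeed, $u_h$
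and $v_h$ are then $O(h^2)$ in $C^1$, and the three quantities in \eqref{eq:norm}
are the values at $0$ of $1+u_h$, $v_h$ and $1+u_h+v_h'$.

(c) Without \eqref{eq:norm}, compactness is false. The set $\A$ contains a triple
with $w=2+\cos3t$. Rotating its recovery sequence about $e_z$ by the angle $\pi$
preserves the energy and gives $u_h\to-2$.
\end{rem}

We first express a curve and its energy through its height.

\begin{lemma}\label{lem:height}
Let $z\in W^{2,2}(S^1)$ satisfy $z^2+z'^2<1$ everywhere, and let
$\rho=\sqrt{1-z^2}$. The curves $\gamma\in W^{2,2}_{\mathrm{loc}}(\R;\R^3)$ with
$|\gamma|=|\gamma'|=1$ and $\gamma\cdot e_z=z$ are exactly those of the form
\begin{equation}\label{eq:curve}
\gamma=\rho\,e_r(\theta)+z\,e_z\,,\qquad
\theta'=\pm\frac{\sqrt{1-z^2-z'^2}}{1-z^2}\,,
\end{equation}
with a constant sign. They satisfy
\begin{equation}\label{eq:energy}
|\gamma''+\gamma|^2=\frac{(z''+z)^2}{1-z^2-z'^2}\quad\text{a.e.}
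\end{equation}
\end{lemma}

\begin{proof}
Since $\rho>0$, the $C^1$ curves on the sphere with height $z$ are the curves
$\rho\,e_r(\theta)+ze_z$ with $\theta\in C^1(\R)$. For these,
\[
|\gamma'|^2=\rho'^2+\rho^2\theta'^2+z'^2=\rho^2\theta'^2+z'^2/\rho^2\,.
\]
Thus $|\gamma'|=1$ is equivalent to the equation for $\theta'$, in which the sign
is constant by continuity. That equation gives $\theta'\in W^{1,2}(S^1)$, and so
$\gamma\in W^{2,2}_{\mathrm{loc}}$.

Differentiating $|\gamma|^2=|\gamma'|^2=1$ shows that $\gamma''+\gamma$ is
orthogonal to $\gamma$ and $\gamma'$, hence parallel to $N=\gamma\wedge\gamma'$.
Therefore $(z''+z)^2=|\gamma''+\gamma|^2(N\cdot e_z)^2$. Expanding $e_z$ in the
orthonormal basis $\gamma,\gamma',N$ gives $(N\cdot e_z)^2=1-z^2-z'^2$.
\end{proof}

For $z=hf$ and the positive sign, we write \eqref{eq:curve} as
$\theta'=1+h^2q_h(f)$. By Taylor's formula,
\begin{equation}\label{eq:q}
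q_h(f):=\frac1{h^2}\left(\frac{\sqrt{1-h^2(f^2+f'^2)}}{1-h^2f^2}-1\right)
=q_0(f)+O(h^2)\,,\qquad q_0(f):=\frac{f^2-f'^2}2\,,
\end{equation}
uniformly for $f$ in bounded subsets of $C^1(S^1)$. In this notation, the
equations that define $\A$ are $u=-w^2/2$ and $v'=q_0(w)$. The next lemma serves
for both compactness and the upper bound.

\begin{lemma}\label{lem:limit}
Let $c_h\to c$ in $\R$ and $f_h\wto w$ in $W^{2,2}(S^1)$, with $f_h\geq1$ and
$\int q_h(f_h)\dt=0$. Set
\begin{equation}\label{eq:ansatz}
\phi_h(t)=c_h+\int_0^tq_h(f_h)\,,\qquad
\gamma_h=\sqrt{1-h^2f_h^2}\;e_r(t+h^2\phi_h)+hf_h\,e_z\,.
\end{equation}
Then $\gamma_h\in W^{2,2}(S^1;\R^3)$ satisfies the constraints in $\E_h$, and
$\gamma_h\leadsto(u,v,w)\in\A$, where $u=-w^2/2$ and $v(t)=c+\int_0^tq_0(w)$.
Moreover, $h^{-2}(u_h,v_h)\to(u,v)$ in $C^1$.
\end{lemma}

\begin{proof}
The function $\phi_h$ is periodic. Hence so is $\gamma_h$, and the first claim
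follows from Lemma \ref{lem:height}. As $f_h\to w$ in $C^1$, we have $w\geq1$,
and \eqref{eq:q} gives $\phi_h\to v$ in $C^1([0,2\pi])$. So $v$ is periodic and
$(u,v,w)\in\A$. In complex notation, \eqref{eq:ansatz} says that
\[
1+u_h+iv_h=\exp(h^2\zeta_h)\,,\qquad
\zeta_h:=\frac{\log(1-h^2f_h^2)}{2h^2}+i\phi_h\,,
\]
and $\zeta_h\to u+iv$ in $C^1$. Thus $h^{-2}(u_h+iv_h)=\zeta_h+O(h^2)$ and its
derivative $\zeta_h'\exp(h^2\zeta_h)$ converge uniformly to $u+iv$ and $u'+iv'$.
Finally, $h^{-1}w_h=f_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}, compactness and lower bound]
Let $\gamma_h$ be as in the compactness statement and put $f_h=h^{-1}w_h\geq1$.
Keeping only the vertical component in the energy, we get
\begin{equation}\label{eq:vertical}
\int(f_h''+f_h)^2\dt\leq h^{-2}\E_h(\gamma_h)\,.
\end{equation}
Because $f_h$ is positive, $\|f_h\|_{L^1}=\int(f_h''+f_h)\dt$ is bounded. By
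\eqref{eq:vertical}, $f_h''$ is then bounded in $L^1$, and since $f_h'$ has a
zero, $f_h$ is bounded in $C^1$. Using \eqref{eq:vertical} again, $f_h$ is bounded
in $W^{2,2}$.

Hence Lemma \ref{lem:height} applies to $\gamma_h$, with $z=hf_h$ and an azimuth
$\theta_h$. By the first two conditions in \eqref{eq:norm}, we may take
$\theta_h(0)=h^2c_h$ with $c_h$ bounded. Then
$\gamma_h'(0)\cdot e_\varphi(0)=\pm1+O(h^2)$ with the sign from \eqref{eq:curve},
so this sign is positive by the third condition. Since $\gamma_h$ is closed,
\[
h^2\int q_h(f_h)\dt=\theta_h(2\pi)-\theta_h(0)-2\pi\in2\pi\Z\,.
\]
The left hand side is $O(h^2)$, so it vanishes. Thus $\gamma_h$ has the form
\eqref{eq:ansatz}. Along a subsequence, $c_h$ converges and $f_h$ converges weakly
in $W^{2,2}$, and Lemma \ref{lem:limit} yields compactness.

For the lower bound, we may assume that the lower limit is finite and, after
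passing to a subsequence, that it is a limit. The sequence is normalized by Remark
\ref{rem:norm}(b), so compactness shows that $(u,v,w)\in\A$. The claim now follows
from \eqref{eq:vertical}, because $f_h''+f_h\wto w''+w$ in $L^2$.
\end{proof}

\section{The recovery sequence in Theorem \ref{thm:gamma}}
\label{sec:recovery}

\begin{proof}[Proof of Theorem \ref{thm:gamma}, upper bound]
Let $(u,v,w)\in\A$. For $|s|\leq1$, the function $w^s=(1+s)w-s$ from
\eqref{eq:family} satisfies $w^s\geq1$. Since $\int q_0(w)\dt=\int v'\dt=0$,
expanding the square gives
\begin{equation}\label{eq:key}
\int q_0(w^s)\dt=-s\,m(s)\,,\qquad
m(s):=(1+s)\int w\dt-\pi s\ \geq\ \pi(2+s)\ \geq\ \pi\,.
\end{equation}
By \eqref{eq:q}, the continuous function $s\mapsto\int q_h(w^s)\dt$ equals
$-s\,m(s)+O(h^2)$, uniformly on $[-1,1]$. It is therefore positive at $-1$ and
negative at $1$. So it has a zero $s_h$, and
$\pi|s_h|\leq|s_h|\,m(s_h)=O(h^2)$.

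Set $f_h=w^{s_h}$ and $c_h=v(0)$. Then $\|f_h-w\|_{W^{2,2}}=O(h^2)$. By Lemma
\ref{lem:limit}, the curves \eqref{eq:ansatz} are closed, satisfy the constraints,
and $\gamma_h\leadsto(u,v,w)$. By \eqref{eq:energy},
\[
h^{-2}\E_h(\gamma_h)=\int\frac{(f_h''+f_h)^2}{1-h^2(f_h^2+f_h'^2)}\dt
=\E_0(u,v,w)+O(h^2)\,.
\]

If $(u,v,w)\in X\setminus\A$, take $(u_h,v_h)=h^2\eta_h*(u,v)$ and $w_h=hw$, with
$\eta_h$ a standard mollifier. Then $\gamma_h\leadsto(u,v,w)$, and
$h^{-2}\E_h(\gamma_h)\to\infty$ by the lower bound.
\end{proof}

\section{Local minimizers of the limit functional}
\label{sec:min}
The third components of the elements of $\A$ form the set
\[
\M=\Big\{w\in W^{2,2}(S^1):\ w\geq1,\ \int q_0(w)\dt=0\Big\}\,,
\]
so the limit problem is to minimize $\int(w''+w)^2\dt$ on $\M$. Global minimizers
leave the obstacle on exactly one interval \cite{FM}. For local minimizers,
\cite[Theorem 3]{O} gives necessary conditions by means of an abstract multiplier
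rule for convex cones. The family \eqref{eq:family} replaces that rule and yields
a formula for the multiplier. Put
\[
\Delta_\alpha(\ell)=\sin\ell\cos\alpha\ell-\alpha\sin\alpha\ell\cos\ell\,,\qquad
g_\alpha(\ell)=
\frac{\alpha\sin\alpha\ell\cos\ell-\alpha^2\sin\ell\cos\alpha\ell}
{\Delta_\alpha(\ell)}\,.
\]

\begin{theorem}\label{thm:min}
Let $w$ minimize $\int(w''+w)^2\dt$ in a $W^{2,2}$-neighborhood of $w$ in $\M$.
Then there are $\alpha>1$ and $k\geq0$ with the following properties.
\begin{itemize}
\item[(i)] $w\in C^{2,1}(S^1)$, and $\{w>1\}$ consists of finitely many disjoint
arcs $I_j=(t_j-\ell_j,t_j+\ell_j)$ with $0<\ell_j\leq\pi$.
\item[(ii)] $w''=k$ on $\{w=1\}$.
\item[(iii)] For each $j$ we have $\Delta_\alpha(\ell_j)\neq0$,
$g_\alpha(\ell_j)=k$ and
\[
w(t)=\frac{\sin(\ell_j)\cos(\alpha(t-t_j))-\alpha\sin(\alpha\ell_j)\cos(t-t_j)}
{\Delta_\alpha(\ell_j)}\quad\text{on }I_j\,.
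\]
\end{itemize}
\end{theorem}

This is the conclusion of \cite[Theorem 3]{O} with multiplier
$\lambda=\alpha^2-1>0$; the alternative $\lambda<-1$ listed there is not needed.
The passage from the variational inequality to $C^{2,1}$ regularity and the final
counting argument follow \cite{O}.

\begin{proof}
Let $K=\{w=1\}$ and $\kappa=w''+w$, so that $\int\kappa\dt=\int w\dt$. Let
$\psi\in C^\infty(S^1)$ be nonnegative in a neighborhood of $K$. By \eqref{eq:key},
the polynomial $(\e,s)\mapsto\int q_0(w^s+\e\psi)\dt$ vanishes at the origin, where
its gradient is $(\int\kappa\psi\dt,-\int w\dt)$. It therefore vanishes along a
smooth graph $s=s(\e)$ with $s(0)=0$ and $s'(0)=\int\kappa\psi\dt/\int w\dt$. For
small $\e\geq0$ we have $w^{s(\e)}+\e\psi\in\M$, and minimality gives
\[
0\leq\int\kappa(\psi''+\psi)\dt+s'(0)\int\kappa(\kappa-1)\dt
=\int\kappa(\psi''+\alpha^2\psi)\dt\,,\qquad
\alpha:=\left(\frac{\int\kappa^2\dt}{\int w\dt}\right)^{1/2}.
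\]
The constant $1$ is not in $\M$, so the Cauchy--Schwarz inequality gives
$\alpha^2\geq\frac1{2\pi}\int w\dt>1$. By the choice of $\psi$, the distribution
\[
\mu:=\kappa''+\alpha^2\kappa=w''''+(1+\alpha^2)w''+\alpha^2w
\]
is nonnegative and vanishes outside $K$. Hence it is a measure, of mass
$\alpha^2\int w\dt>0$. It follows that $K\neq\emptyset$, that $w'''$ has bounded
variation, and that $w\in C^{2,1}$.

On $K$ we have $w'=0$ and $w''\geq0$. Thus the usual first integral persists
across $K$:
\[
\left(2w'w'''-w''^2+(1+\alpha^2)w'^2+\alpha^2w^2\right)'=2w'\mu=0\,.
\]
The expression in parentheses is constant a.e. Since $w'''$ is bounded, its
essential limit at a point of $K$ is the value of $\alpha^2-w''^2$ there. This
proves (ii).

Consider a component of $\{w>1\}$, translated to $(-\ell,\ell)$ with
$0<\ell\leq\pi$. On it,
\[
w=A\cos t+B\cos\alpha t+C\sin t+D\sin\alpha t\,.
\]
The numbers $\sin\ell$ and $\sin\alpha\ell$ do not both vanish. Otherwise
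$\ell=\pi$ and $\alpha\in\Z$, so this formula would hold on all of $\R$ and give
$\mu=0$. As $(w,w',w'')=(1,0,k)$ at both endpoints, the odd part of $w$ vanishes at
$\ell$ together with two derivatives. Since $\alpha\neq1$, this means
\[
C\sin\ell=D\sin\alpha\ell=0\,,\qquad C\cos\ell=-\alpha D\cos\alpha\ell\,.
\]
Hence $CD=0$ and $C^2=\alpha^2D^2$, that is, $C=D=0$. Now $w(\ell)=1$ and
$w'(\ell)=0$ yield
\[
A\,\Delta_\alpha(\ell)=-\alpha\sin\alpha\ell\,,\qquad
B\,\Delta_\alpha(\ell)=\sin\ell\,.
\]
So $\Delta_\alpha(\ell)\neq0$, the formula in (iii) holds, and
$k=w''(\ell)=g_\alpha(\ell)$.

The last equation says that $\ell$ is a zero of the entire function
\[
x\mapsto(k+\alpha^2)\sin x\cos\alpha x-(k+1)\,\alpha\sin\alpha x\cos x\,.
\]
This function is nonzero at $\pi/(2\alpha)$, so it has finitely many zeros in
$[0,\pi]$. The lengths of the components thus have a positive lower bound, and
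their number is finite.
\end{proof}

\end{document}
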